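\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Nm}{Nm}

\title[Variation of the root number without Chowla's conjecture]
{Variation of the root number in families of elliptic curves, without Chowla's conjecture}
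\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Desjardins proved that both root numbers occur infinitely often among the rational fibers of a non-isotrivial elliptic surface, under restrictions on the degrees of the places of bad reduction. Her proof, like the earlier work of Helfgott, relies on Chowla's conjecture for binary cubic forms and for products of linear forms, both of which are deep theorems. We give a short proof that uses no case of this conjecture. Instead of averaging the root number, we compare a few fibers whose primes of multiplicative reduction cancel in pairs, apart from some that we control.
\end{abstract}

\maketitle

\section{Introduction}

The root number of an elliptic curve $E$ over $\Q$ is the sign in the functional equation of $L(E,s)$. It is a product of local signs,
\[W(E)=-\prod_{p}W_p(E),\]
with $W_p(E)=1$ at the primes of good reduction. The \emph{parity conjecture} predicts that $W(E)=(-1)^{\mathrm{rank}\,E(\Q)}$.

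Let $\E\to\mathbb{P}^1$ be an elliptic surface over $\Q$ with a section. It has a minimal model
\[\mathsf{y}^2=\mathsf{x}^3-27c_4(U,V)\,\mathsf{x}-54c_6(U,V),\]
where $c_4$ and $c_6$ are binary forms of degrees $4w$ and $6w$ for some integer $w$. We assume that $\E$ is non-isotrivial, so that its $j$-invariant is not constant. The places of bad reduction correspond to the irreducible factors $P$ of $\Delta=(c_4^3-c_6^2)/1728$.

\begin{nota}
We write $K_P$ for the residue field of the place $P$, and $M$ for the product of the $P$ of multiplicative type. We put
\[W_\pm(\E)=\{t\in\Q:\ \E_t\text{ is smooth and }W(\E_t)=\pm1\}.\]
An additive place $P$ is called \emph{harmless} in each of the following cases:
\begin{itemize}
\item it has type $I_0^*$;
\item it has type $II$, $II^*$, $IV$ or $IV^*$, and $\sqrt{-3}\in K_P$;
\item it has type $III$ or $III^*$, and $\sqrt{-1}\in K_P$.
\end{itemize}
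\end{nota}

\subsection{Main results}

\begin{thm}\label{main}
Let $\E$ be a non-isotrivial elliptic surface such that
\begin{enumerate}
\item\label{h1} $M$ is an irreducible cubic, or a (possibly empty) product of linear forms and at most one irreducible quadratic form;
\item\label{h2} every additive place that is not harmless has degree at most $6$.
\end{enumerate}
Then $W_+(\E)$ and $W_-(\E)$ are infinite. Under the parity conjecture, $\E(\Q)$ is Zariski-dense in $\E$.
\end{thm}

This contains both main theorems of Desjardins \cite[Theorems 1.1 and 1.2]{Des}. They assume that $\deg M\le3$ or that $M$ is a product of linear forms, which implies (\ref{h1}). Each of them also assumes a special case of (\ref{h2}).

The proof quotes three results that are also used in \cite{Des}: Rohrlich's formula for $W_p$, the local constancy of $W_p$, and the squarefree sieve of Greaves. Beyond these it uses only textbook material, namely basic facts on primes and number fields and, when $M$ is an irreducible cubic, Brun's sieve.

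\subsection{Previous results}

The study of root numbers in families goes back to Rohrlich \cite{Roh}. Manduchi \cite{Man} and Helfgott \cite{Hel} split $W(\E_t)$ into contributions of the places of $\E$, and Section \ref{sec:formula} follows them. When $M=1$, a sign change comes from a square factor at a place of type $I_m^*$. This idea is taken from \cite{Man} and \cite{Des}, and we claim no novelty for it.

When $M\neq1$, both \cite{Hel} and \cite{Des} obtain the sign changes from Chowla's conjecture, which says that the Liouville function $\lambda(M(u,v))$ has mean zero. For cubic forms this is a theorem of Helfgott \cite{HelIrr,HelRed}, which in the irreducible case rests on the bilinear estimates of Heath-Brown and Moroz \cite{HB,HBM}. For products of linear forms it rests on the work of Green, Tao and Ziegler \cite{GT,GT2,GTZ}. Frantzikinakis and Host \cite{FH} allow certain quadratic factors as well.

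We use none of these theorems. We also need neither the combined squarefree--Liouville sieve of \cite{Des} nor the reciprocity law for values of forms in its appendix. Two devices are borrowed. In Section \ref{sec:linear} we eliminate linear forms by differencing along their kernels, as one does with Gowers norms. The resulting passage from a constant sign to periodicity resembles an argument of Cassaigne et al.\ \cite{CFMRS}; see also Ter\"av\"ainen \cite{Ter}. In Section \ref{sec:cubic} we use the cross product that occurs in Heath-Brown's bilinear estimate \cite{HB}, but a count of paths of length two takes the place of the estimate itself. Our method does not give the average value of the root number, which is computed in \cite{Hel}.

\subsection{Outline of the paper}

Section \ref{sec:sieves} states the two sieves. In Section \ref{sec:formula} we show that on a suitable set of fibers the root number reduces to the contribution of the multiplicative places. In Section \ref{sec:variation} we make this contribution change sign. Theorem \ref{main} is deduced in Section \ref{sec:proof}.

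\section{Two sieve theorems}\label{sec:sieves}

The letter $p$ always denotes a prime, and $|\cdot|$ is the maximum norm. We often use that a non-zero polynomial of degree $d$ over $\mathbb{F}_p$ vanishes on a proportion at most $d/p$ of the points.

\subsection{The squarefree sieve}

\begin{thm}[Greaves \cite{Gre}]\label{greaves}
Let $B\in\Z[U,V]$ be a form without repeated factors whose irreducible factors have degree at most $6$. The number of $x\in\Z^2$ with $|x|\le X$ such that $p^2\mid B(x)$ for some $p>X$ is $o(X^2)$.
\end{thm}

For such a form $B$ and large $z$, put
\[Z_z=\{x\in\Z^2:\ p^2\mid B(x)\text{ for some }p>z\}.\]
By Hensel's lemma, a prime $z<p\le X$ accounts for $O(X^2/p^2+X)$ points with $|x|\le X$. Therefore
\begin{equation}\label{tail}
\limsup_{X\to\infty}X^{-2}\,\#\{x\in Z_z:\ |x|\le X\}\ll_B 1/z.
\end{equation}
Avoiding the primes up to $z$ costs only a power of $\log z$, which gives the following.

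\begin{lm}\label{choose}
Fix a class in $\Z^2$ modulo $m$, a non-empty open sector of $\R^2$, and non-singular integer matrices $g_1,\dots,g_n$. Let $F\in\Z[U,V]$ be a form such that $F\not\equiv0\pmod p$ and $\deg F<p$ for every $p\nmid m$. For every large $z$, infinitely many $x$ in the given class and sector satisfy
\[p\nmid F(x)\ \text{ for all }p\le z\text{ with }p\nmid m,\qquad g_ix\notin Z_z\ \text{ for all }i.\]
\end{lm}

\begin{proof}
By the Chinese remainder theorem, the first condition holds on a set of density $\gg(\log z)^{-\deg F}$. By \eqref{tail}, the second fails on a set of upper density $O(1/z)$.
\end{proof}

\subsection{Brun's sieve}

\begin{thm}[Fundamental lemma]\label{brun}
For every $\kappa\geq1$ there is $\sigma\ge1$ with the following property. Let $Y\ge2$ and $m\ge1$. For each $p<Y$ let $\Omega_p\subset(\Z/p\Z)^3$ have density $g(p)\le\min(1/2,\kappa/p)$, with $\Omega_p$ empty if $p\mid m$. In a cube of side $L\ge mY^\sigma$, the number of points of a given class modulo $m$ that avoid every $\Omega_p$ is
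\[\asymp_\kappa (L/m)^3\prod_{p<Y}(1-g(p)).\]
\end{thm}

This is \cite[Fundamental Lemma 6.3]{IK} with level $Y^s$, where $s$ depends on $\kappa$. The remainder attached to a squarefree $d\le Y^s$ is $O(d(L/m)^2)$, and the sum of these remainders is negligible when $\sigma$ is large.

\section{A formula for the root number}\label{sec:formula}

\begin{propo}[Rohrlich {\cite[Propositions 2 and 3]{Roh}}]\label{rohrlich}
Let $p\ge5$, and let $E/\Q_p$ have a minimal model with invariants $c_6$ and $\Delta$.
\begin{enumerate}
\item If the reduction is multiplicative, then $W_p(E)=-\leg{-c_6}{p}$.
\item If it is additive and potentially multiplicative, then $W_p(E)=\leg{-1}{p}$.
\item If it is potentially good, put $e=12/\gcd(12,v_p(\Delta))$. Then $W_p(E)$ equals $1$ if $e=1$, $\leg{-1}{p}$ if $e\in\{2,6\}$, $\leg{-3}{p}$ if $e=3$, and $\leg{-2}{p}$ if $e=4$.
\end{enumerate}
\end{propo}

For every $p$, the sign $W_p$ is a $p$-adically locally constant function of the coefficients of a non-singular Weierstrass equation \cite[Proposition 3.3]{DD}.

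\subsection{Notation and definitions}\label{sec:notation}

Theorem \ref{main} is unaffected by a linear change of $(U,V)$ over $\Q$. We first arrange that $\Delta(1,0)\neq0$. After rescaling $V$ and the model, we may assume that $c_4,c_6,\Delta\in\Z[U,V]$, and that every $P$ has integer coefficients and is monic in $U$. Then $K_P=\Q(\theta_P)$ for an algebraic integer $\theta_P$ with $P(u,v)=\Nm(u-v\theta_P)$.

Let $A$ be the product of the additive $P$ that are not harmless, multiplied by two distinct forms $U-aV$ with $a\in\Z$ that do not divide $\Delta$. The extra factors only ensure that $x$ is primitive whenever $A(x)$ is squarefree. From now on $Z_z$ refers to the form $B=AM$, to which Theorem \ref{greaves} applies.

For $x=(u,v)\in\Z^2$ let $\E_x$ be the fiber at $(u:v)$. Fix a sector $C=\{|v|<cu\}$ on which every $P$ is positive. Fix a positive multiple $N$ of $24$, choosing first its prime factors and then their exponents, such that:
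\begin{enumerate}[(a)]
\item every prime up to $100\cdot16^{\deg M}\deg A$ divides $N$;
\item if $p\nmid N$, then $p$ does not divide the contents of $c_4$, $c_6$, $\Delta$, and the product of the distinct primitive irreducible factors of $Ac_4c_6\Delta$ has no repeated factor modulo $p$;
\item if $p\mid N$, then $W_p(\E_x)$ is constant on the class $x\equiv(1,0)\pmod N$.
\end{enumerate}

\begin{definition}
A point $x\in\Z^2$ is \emph{good} if $x\in C$, $x\equiv(1,0)\pmod N$, and $A(x)$ is squarefree.
\end{definition}

Distinct good points give distinct smooth fibers. Note that $A(x)\equiv P(x)\equiv1\pmod N$ whenever $x\equiv(1,0)\pmod N$.

For $P\mid M$ put $d_P=-c_6(\theta_P,1)$. Since $P\nmid c_6$, condition (b) shows that $d_P$ is a unit at all primes not dividing $N$. For a non-zero integer $\xi$ of $K_P$ prime to $N$, and for $(u,v)\equiv(1,0)\pmod N$, define
\[f_P(\xi)=\prod_{\fp\mid\xi}\left(-\leg{d_P}{\fp}\right),\qquad \Phi(u,v)=\prod_{P\mid M}f_P(u-v\theta_P).\]
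Each prime ideal $\fp$ is counted once, whatever its exponent in $\xi$. We have $f_P(\xi\xi')=f_P(\xi)f_P(\xi')$ when $\xi$ and $\xi'$ are coprime.

\subsection{Decomposition according to the places}

\begin{thm}\label{formula}
There is a sign $w_0$ such that $W(\E_x)=w_0\,\Phi(x)$ for every good $x$.
\end{thm}

\begin{proof}
By (c), $w_0=-\prod_{p\mid N}W_p(\E_x)$ does not depend on $x$. Let $p\nmid N$ divide $\Delta(x)$. By (b), $p$ divides exactly one $P(x)$. If $n=v_p(P(x))$, the valuations of $c_4(x),c_6(x),\Delta(x)$ at $p$ are $n$ times those of $c_4,c_6,\Delta$ at $P$. Moreover $p\nmid v$, and exactly one prime $\fp$ of $K_P$ above $p$ divides $u-v\theta_P$. Its residue field is $\mathbb{F}_p$.

Suppose that $P$ is multiplicative. Then $-c_6(x)\equiv v^{6w}d_P\pmod\fp$, so $W_p(\E_x)=-\leg{d_P}{\fp}$. The primes dividing $P(x)$ therefore contribute $f_P(u-v\theta_P)$.

Suppose that $P$ is additive. Put $\varepsilon=-2$ for the types $III,III^*$, put $\varepsilon=-3$ for $IV,IV^*$, and put $\varepsilon=-1$ otherwise. We claim that
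\begin{equation}\label{additive}
W_p(\E_x)=\leg{\varepsilon}{p}^{n}.
\end{equation}
For $n=1$ this is Proposition \ref{rohrlich}. If $n>1$, then $P$ is harmless and $e=e_P/\gcd(e_P,n)$, where $e_P$ is the value of $e$ for $n=1$. For type $I_0^*$ we have $e_P=2$, and \eqref{additive} is clear. If $e_P\in\{3,6\}$, reducing $\sqrt{-3}$ modulo $\fp$ gives $\leg{-3}{p}=1$. If $e_P=4$, reducing $\sqrt{-1}$ gives $\leg{-1}{p}=1$. In both cases \eqref{additive} again follows from Proposition \ref{rohrlich}.

Thus an additive $P$ contributes the Jacobi symbol $\leg{\varepsilon}{P(x)}$. This equals $1$, because $P(x)$ is positive and congruent to $1$ modulo $24$.
\end{proof}

\section{Variation of the multiplicative component}\label{sec:variation}

\subsection{The function $f_P$ near $1$}

As $f_P$ ignores exponents, a prime power changes its sign just as a prime does. This spares us any theorem on the equidistribution of primes.

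\begin{lm}\label{rho}
Let $P\mid M$, let $m$ be a positive multiple of $N$, and fix a neighborhood of $1$ in $K_P\otimes\R$. For infinitely many primes $q\nmid m$ there are a prime $\fq$ of $K_P$ of norm $q$ and a generator $\rho\in1+m\Z[\theta_P]$ of a positive power of $\fq$ such that $f_P(\rho)=-1$ and $\rho/|\Nm\rho|^{1/\deg P}$ lies in the given neighborhood.
\end{lm}

\begin{proof}
Let $m'$ be $m$ times the index of $\Z[\theta_P]$ in the ring of integers. Infinitely many $q\nmid m'$ split completely in $K_P(\sqrt{d_P})$. For $\fq$ above such a $q$ we have $\leg{d_P}{\fq}=1$. Some positive power of $\fq$ has a generator $\pi\equiv1\pmod{m'}$. By Dirichlet's unit theorem, the quotient of $\{y\in K_P\otimes\R:|\Nm y|=1\}$ by the units congruent to $1$ modulo $m'$ is compact. So the positive powers of $\pi/|\Nm\pi|^{1/\deg P}$ come arbitrarily close to the identity in this quotient. Take for $\rho$ a suitable power of $\pi$ times such a unit.
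\end{proof}

\subsection{The function $\Phi$ for linear and quadratic factors}\label{sec:linear}

\begin{propo}\label{linear}
Let $M\ne1$ be a product of linear forms and a form $Q$ that is either $1$ or an irreducible quadratic. Then $\Phi$ takes each sign at infinitely many good points.
\end{propo}

\begin{proof}
It suffices to find lists of an even number of good points, all arbitrarily large, over which the product of $\Phi$ is $-1$.

\emph{Removing the quadratic factor.} If $Q=1$, put $h=I$ and $\Psi=\Phi$. Otherwise identify $(u,v)$ with $u-v\theta_Q$, take $\rho$ and $q$ from Lemma \ref{rho} for $Q$ and $m=N$, and let $h$ be the matrix of multiplication by $\rho$. Put $\Psi(x)=\Phi(x)\Phi(hx)$. If $x\equiv(1,0)\pmod N$ and $q\nmid Q(x)$, then
\begin{equation}\label{psi}
\Psi(x)=-\prod_{L}f_L(L(x))\,f_L(L(hx)),
\end{equation}
where $L$ runs over the linear factors of $M$. We have $h\equiv I\pmod N$, and $h$ has no rational eigenvector because $\rho\notin\Q$. We choose $h$ so close to a positive scalar that $h(1,0)\in C$, that the forms $L$ and $L\circ h$ are pairwise non-proportional, and that $A\circ h$ has no factor $L$.

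The form $A\circ h$ is non-zero modulo every $p\nmid N$. Indeed, $h$ is invertible modulo $p\neq q$. Modulo $q$ its image is a line on which $Q$ vanishes, so by (b) $A$ does not.

In both cases $C'=C\cap h^{-1}C$ is a convex sector containing $(1,0)$. If $M=Q$, apply Lemma \ref{choose} to the class of $(1,0)$ modulo $N$, the sector $C'$, the matrices $I,h$ and the form $AQ\cdot(A\circ h)$, with $z\ge q$. We obtain infinitely many $x$ such that $x$ and $hx$ are good and $\Phi(x)\Phi(hx)=-1$, as required.

\emph{Removing all linear factors but one.} Now let $L_0=U-aV$ divide $M$, and write $f=f_{L_0}$ and $x_0=(a,1)$. By \eqref{psi} or the definition of $\Phi$, the value $\Psi(x)$ is a constant sign times $f(L_0(x))$ times fewer than $2\deg M$ signs $f_j(L_j(x))$. No $L_j$ with $j\geq1$ is proportional to $L_0$.

Let $k$ be the power of $2$ with $2\deg M\le k<4\deg M$. Choose a positive multiple $m$ of $N\cdot A(hx_0)$ and vectors $b_1,\dots,b_k\in N\Z^2$ such that $L_0(b_i)=m$ for all $i$, and each $L_j$ with $j\geq1$ vanishes at some $b_i$. For a positive integer $r$ and $J\subset\{1,\dots,k\}$ put
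\[g_Jx=x+L_0(x)\Big((rm,0)+\sum_{i\in J}b_i\Big),\qquad a_J=\det g_J=1+m(r+\#J).\]
Then $g_J\equiv I\pmod N$, and $g_JC'\subset C'$ when $r$ is large.

If $L_j(b_i)=0$, then $L_j(g_Jx)$ does not change when $i$ is added to $J$. So in the product over all $J$, the signs $f_j(L_j(g_Jx))$ cancel in pairs. On the other hand $L_0(g_Jx)=a_JL_0(x)$, and $\binom{k}{i}$ is even for $0<i<k$. Hence
\begin{equation}\label{cube}
\prod_J\Psi(g_Jx)=\prod_Jf(a_J)=f(1+mr)\,f(1+m(r+k)),
\end{equation}
provided that $L_0(x)$ is prime to every $a_J$ and, if $Q\neq1$, that $q\nmid Q(g_Jx)$ for all $J$.

Lemma \ref{rho} gives arbitrarily large coprime positive integers $\rho_1,\rho_2\equiv1\pmod{mk}$ with $f(\rho_1)=f(\rho_2)=-1$. So $f$ changes sign along the progression $1$ modulo $mk$ between $\rho_1$ and $\rho_1\rho_2$. We may therefore fix a large $r$ for which the right side of \eqref{cube} is $-1$.

\emph{Choosing $x$.} Put
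\[F(x)=L_0(x)\prod_J A(g_Jx)\,Q(g_Jx)\,A(hg_Jx).\]
Let $p\nmid N$. Then $\deg F<p$ by (a). If $p\nmid a_J$, then $g_J$ is invertible modulo $p$, and the factor indexed by $J$ is non-zero modulo $p$. If $p\mid a_J$, the image of $g_J$ modulo $p$ is spanned by $x_0$. In that case $p\nmid A(x_0)Q(x_0)$ by (b), and $p\nmid A(hx_0)$ because $p\nmid m$. Thus $F\not\equiv0\pmod p$.

Apply Lemma \ref{choose} to $F$ and the matrices $g_J,hg_J$, in the class of $(1,0)$ modulo $N$ and the sector $C'$, with $z$ larger than all their determinants. We obtain infinitely many $x$ for which all the points $g_Jx$ and $hg_Jx$ are good and \eqref{cube} holds.
\end{proof}

\subsection{The function $\Phi$ for an irreducible cubic}\label{sec:cubic}

Let $M$ be an irreducible cubic, and write $\theta=\theta_M$ and $f=f_M$. Identify $\cO=\Z[\theta]$ with $\Z^3$ through the basis $1,\theta,\theta^2$. Identify $\Z^2$ with the plane $\Lambda=\Z+\Z\theta$ through $(u,v)\mapsto u-v\theta$. On $\Lambda$ we have $M=\Nm$ and $\Phi=f$.

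Let $\langle\alpha,\beta\rangle$ be the coefficient of $\theta^2$ in $\alpha\beta$. This pairing on $\cO$ is unimodular, so we can define $\alpha\times\gamma\in\cO$ by $\langle\alpha\times\gamma,\xi\rangle=\det(\alpha,\gamma,\xi)$. Then $1\times\theta=1$, and
\[\alpha(\alpha\times\gamma)\in\Lambda,\qquad\gamma(\alpha\times\gamma)\in\Lambda.\]

The plan is as follows. If $\beta$ is proportional to $\alpha\times\gamma$ and prime to $\alpha\gamma$, then $f(\alpha)\ne f(\gamma)$ forces $f(\alpha\beta)\ne f(\gamma\beta)$. We shall produce more such pairs of points of $\Lambda$ than $Z_z$ can absorb. To avoid counting a point too often, we ask that $\beta$ have no small prime factor. This costs a logarithm, which we recover by dividing $\alpha\times\gamma$ by integers of many different sizes.

Let $\varpi(p)\le3/p$ be the proportion of zeros of $M$ in $\mathbb{F}_p^2$. Call $\alpha\in\cO$ \emph{regular at $p$} if $\cO/(\alpha,p)$ has at most $p$ elements. Put $\kappa=6+6\deg A$ and
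\[G(\alpha,\gamma)=\Nm(\alpha\times\gamma)\,A\big(\alpha(\alpha\times\gamma)\big)\,A\big(\gamma(\alpha\times\gamma)\big).\]

\begin{lm}\label{local}
Let $p\nmid N$ and $\alpha\in\cO$, and let $\gamma$ run over $\cO/p\cO$.
\begin{enumerate}[(i)]
\item If $p\nmid\Nm\alpha$, then $p\mid\Nm(\alpha\times\gamma)$ for a proportion exactly $\varpi(p)$ of the $\gamma$.
\item If $\alpha$ is regular at $p$, then $p\mid G(\alpha,\gamma)$ for a proportion at most $\kappa/(2p)$ of the $\gamma$.
\end{enumerate}
\end{lm}

\begin{proof}
In (i), the linear map $\gamma\mapsto\alpha(\alpha\times\gamma)$ has rank $2$, so it maps onto $\Lambda/p\Lambda$. The claim follows on taking norms.

In (ii), $G$ has degree $\kappa/2$ in $\gamma$, so it suffices to find one $\gamma$ with $G(\alpha,\gamma)\neq0$. The ring $\cO/p\cO$ is a product of fields. In it, $\alpha$ generates the same ideal as $x=1$, or as $x=t-\theta$ for a root $t\in\mathbb{F}_p$ of $M(U,1)$. So $x=\alpha\beta$ for a unit $\beta$. Also $A(x)\ne0$, since $A$ is monic in the first case and by (b) in the second. By (a) there is $x'\in\Lambda/p\Lambda$, independent of $x$, with $A(x')\neq0$. Take $\gamma=x'/\beta$. Then $\alpha$ and $\gamma$ are independent and orthogonal to $\beta$. Hence $\alpha\times\gamma$ is a non-zero scalar multiple of $\beta$, and $G(\alpha,\gamma)\ne0$.
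\end{proof}

Put $s(\alpha)=\prod_{p\mid\Nm\alpha}(1+1/p)$. We need two routine estimates:
\begin{equation}\label{routine}
\Pi:=\prod_{p<Y,\ p\nmid N}(1-\varpi(p))\gg\frac1{\log Y},\qquad\sum_{0<|\alpha|\le T}s(\alpha)^9\ll T^3.
\end{equation}
The first is Mertens' estimate for $\Q(\theta)$, since $p\,\varpi(p)$ is the number of prime ideals of norm $p$, up to $O(1/p)$. For the second, the $O(\log T)$ prime factors of $\Nm\alpha$ above $\frac12\log T$ contribute a bounded factor, and the product of the others is at most $T$. Each squarefree $d\le T$ divides $\Nm\alpha$ for $O(3^{\omega(d)}T^3/d)$ of the $\alpha$. So the sum is $\ll T^3\sum_d(3\cdot2^9)^{\omega(d)}d^{-2}\ll T^3$.

\begin{propo}\label{cubic}
If $M$ is an irreducible cubic, then $\Phi$ takes each sign at infinitely many good points.
\end{propo}

\begin{proof}
Suppose that $f$ is constant on all large good points.

Let $\cU$ and $\cV$ be the open cubes of side $\eta^2$ in $\cO\otimes\R$ centered at $1$ and $1+\eta\theta$. For $(\alpha,\gamma)\in\cU\times\cV$ we have $\alpha\times\gamma=\eta(1+O(\eta))$. Fix $\eta>0$ so small that $\alpha(\alpha\times\gamma)$ and $\gamma(\alpha\times\gamma)$ lie in $C$, and that all conjugates of $\alpha$, $\gamma$ and $(\alpha\times\gamma)/\eta$ have modulus between $1/2$ and $2$. Take $\rho$ and $q$ from Lemma \ref{rho} for $m=N^2$ and the neighborhood $\cU$. Fix a cube $\cU_0\subset\cU$ such that $\rho\,\cU_0\subset|\Nm\rho|^{1/3}\cU$.

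Let $z$ be large, and let $X$ be large in terms of $z$. \emph{No implied constant below depends on $z$ or $X$.} Put $Y=X^{1/(6\sigma+24)}$, with $\sigma$ as in Theorem \ref{brun}.

\medskip
\emph{Step 1: a graph for each scale.}
Let $H$ be a power of $2$ in $[Y,Y^2]$, and put $T=(XH)^{1/3}$. By Chebyshev's estimate there are distinct primes $D_1\equiv D_2\pmod N$ in $[H,2H]$.

Consider the $\asymp T^3$ elements $\alpha\equiv1\pmod{N^2}$ of $T\cU_0$. Up to $o(1)$, the proportion with $q\mid\Nm\alpha$ is at most $3/q$, and the proportion not regular at some $p<Y$ is at most $\sum_{p\nmid N}3/p^2$. The proportion divisible by a prime $p\ge Y$ is $O(Y^{-2})$. By (a), more than half of the elements remain. Using \eqref{routine}, we find a set $\cA_1$ of $\gg T^3$ remaining elements on which $s$ is bounded and $f$ is constant. Put $\cA_2=\rho\cA_1$.

The elements of $\cA_1$ and $\cA_2$ are primitive, congruent to $1$ modulo $N^2$, and regular at every $p<Y$. They satisfy $s(\alpha)\ll1$, and \emph{$f$ takes opposite values on the two sets}.

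Let $\cG$ be the set of primitive $\gamma\in T\cV$ with $\gamma\equiv1+ND_1\theta\pmod{N^2}$. For $i=1,2$, join $\alpha\in\cA_i$ to $\gamma\in\cG$ by an \emph{edge} if $D_i\mid\alpha\times\gamma$ and, for all $p\nmid N$,
\begin{equation}\label{edge}
p\nmid G(\alpha,\gamma)\ \text{ if }p\le z,\qquad p\nmid\Nm(\alpha\times\gamma)\ \text{ if }p<Y.
\end{equation}
To an edge we attach $\beta=(\alpha\times\gamma)/(ND_i)$. Since $\alpha\times\gamma\equiv ND_i\pmod{N^2}$, we have $\beta\in1+N\cO$, and $\Nm\beta$ has no prime factor below $Y$. The points $\alpha\beta$ and $\gamma\beta$ of $\Lambda$ lie in $C$, are congruent to $1$ modulo $N$, and have size $\asymp T^3/H=X$. Call the edge \emph{bad} if one of them lies in $Z_z$.

If an edge is not bad, both points are good, by \eqref{edge}. Moreover $\beta$ is prime to $\alpha\gamma$. Indeed, a common prime ideal would lie above some $p\ge Y>z$, and $p^2$ would divide $M(\alpha\beta)$ or $M(\gamma\beta)$. So $f(\alpha\beta)=f(\gamma\beta)$ gives $f(\alpha)=f(\gamma)$. Consequently \emph{every path $\alpha_1,\gamma,\alpha_2$ from $\cA_1$ to $\cA_2$ contains a bad edge}.

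\medskip
\emph{Step 2: there are many paths.}
Fix $\alpha_1\in\cA_1$ and $\alpha_2\in\cA_2$. There are $(D_1-1)(D_2-1)$ classes modulo $N^2D_1D_2$ in which $\gamma\equiv1+ND_1\theta\pmod{N^2}$ and $\gamma$ is a non-zero scalar multiple of $\alpha_i$ modulo $D_i$ for $i=1,2$. In each class we sieve $T\cV$ by the conditions \eqref{edge} for $\alpha_1$ and $\alpha_2$. By Lemma \ref{local}, the excluded density is always at most $\kappa/p$. It is at most $2\varpi(p)$ if $p>z$ and $p\nmid\Nm(\alpha_1\alpha_2)$. As $s(\alpha_i)\ll1$, Theorem \ref{brun} leaves in total
\[\gg T^3H^{-4}\,\Pi^2(\log z)^{-\kappa}\]
elements $\gamma$.

An imprimitive one is divisible by a prime $p\ge Y$ other than $D_1,D_2$. The primes $p\le T^{1/2}$ account for $O(T^3H^{-4}Y^{-2})$ such elements, and the larger primes for $O(T^2)$. Both counts are negligible, because $T\ge Y^{10}$. Summing over $\alpha_1$ and $\alpha_2$, and writing $R=T^3H^{-2}\Pi$, we find
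\[\#\{\text{paths}\}\gg T^3R^2(\log z)^{-\kappa}.\]

\emph{Step 3: there are many bad edges.}
Let $d(\gamma)$ be the number of edges at $\gamma\in\cG$, and $b(\gamma)$ the number of bad ones. Since $\gamma$ is primitive, its neighbors in $\cA_i$ lie in $D_i$ classes modulo $D_i$. Sieve these by the primes $p<Y$ not dividing $N\cdot\Nm\gamma$, using Lemma \ref{local}(i) with $\alpha$ and $\gamma$ exchanged. Theorem \ref{brun} gives $d(\gamma)\ll R\,s(\gamma)^3$. By Step 1, the Cauchy--Schwarz inequality, the bound $b\le d$ and \eqref{routine},
\[\#\{\text{paths}\}^2\le\Big(\sum_\gamma b(\gamma)d(\gamma)\Big)^2\le\sum_\gamma b(\gamma)\sum_\gamma d(\gamma)^3\ll T^3R^3\sum_\gamma b(\gamma).\]
So the graph has $\gg T^3R(\log z)^{-2\kappa}=X^2\,\Pi\,(\log z)^{-2\kappa}$ bad edges. There are $\gg\log Y$ scales $H$, and $\Pi\gg1/\log Y$. Altogether the graphs have $\gg X^2(\log z)^{-2\kappa}$ bad edges.

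\medskip
\emph{Step 4: each point comes from $O(1)$ edges.}
Suppose that a given $x\in\Lambda$ equals $\xi\beta$, where $\xi$ is one end of an edge of one of the graphs. As $|\Nm x|\ll X^3$, only $O(1)$ prime ideal factors of $x$, counted with multiplicity, have norm at least $Y$. This leaves $O(1)$ choices for the ideal $(\beta)$. The conjugates of $\beta$ have comparable moduli, so two possible generators differ by a unit with bounded conjugates. Hence there are $O(1)$ choices for $\beta$, and so for $\xi$.

Next, $|\xi|\asymp(XH)^{1/3}$ leaves $O(1)$ choices for $H$ and $D_i$. The other end $\xi'$ satisfies $\xi\times\xi'=\pm ND_i\beta$. As $\xi$ is primitive, each choice of sign determines $\xi'$ modulo $\Z\xi$. Since $|\xi'|\ll|\xi|$, there are $O(1)$ choices for $\xi'$.

\medskip
By Steps 3 and 4, $Z_z$ contains $\gg X^2(\log z)^{-2\kappa}$ points of size $O(X)$, for all large $X$. When $z$ is large this contradicts \eqref{tail}.
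\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

It is enough to show that $W_+(\E)$ and $W_-(\E)$ are infinite. Under the parity conjecture, the Zariski closure of $\E(\Q)$ then contains infinitely many fibers, so it is the whole surface.

\subsection{The case $M=1$}

Apply Lemma \ref{choose} to $F=A$ and the identity matrix, in the sector $C$ and the class of $(1,0)$ modulo $N$. This gives infinitely many good points, and their root number is $w_0$ by Theorem \ref{formula}.

The $j$-invariant is not constant, so it has a pole $P$. This place is additive and potentially multiplicative. Hence $P\mid A$, the form $c_4$ is exactly divisible by $P^2$, and $c_6=P^3S$ with $P\nmid S$. Choose a prime $\ell\nmid N$ modulo which $P(U,1)$ has a root. By (b) this root is simple and is not a root of $S(U,1)$. By Hensel's lemma it lifts to an integer $u_0$ with
\[P(u_0,1)\equiv-\ell^2S(u_0,1)\pmod{\ell^3}.\]
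Let $x\equiv(u_0,1)\pmod{\ell^3}$. Then $\ell^{-4}c_4(x)$ is an $\ell$-adic unit, $\ell$ divides $\ell^{-12}\Delta(x)$, and $-\ell^{-6}c_6(x)\equiv S(x)^4\pmod\ell$. So $\E_x$ has multiplicative reduction at $\ell$, with $W_\ell(\E_x)=-1$.

Apply Lemma \ref{choose} again, with this congruence added. We obtain infinitely many primitive $x\in C$ with $x\equiv(1,0)\pmod N$ such that $A(x)/\ell^2$ is squarefree and prime to $\ell$. The proof of Theorem \ref{formula} applies to them at every prime except $\ell$. At $\ell$, the left side of \eqref{additive} is $-1$ and the right side is $+1$. Therefore $W(\E_x)=-w_0$.

\subsection{The case $M\neq1$}

By hypothesis (\ref{h1}), either Proposition \ref{linear} or Proposition \ref{cubic} applies. So $\Phi$ takes each sign at infinitely many good points. By Theorem \ref{formula}, so does the root number. \qed

\begin{rem}
It is noted in \cite{Des} that the squarefree conjecture and Chowla's conjecture together give the same conclusion for every non-isotrivial surface. This also follows from Theorem \ref{formula}. Assume \eqref{tail} for $B=AM$. The case $M=1$ is then unchanged. For $M\ne1$, assume also that $\lambda(M(x))$ has mean zero on every residue class in $C$.

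If $x$ is good, then $u-v\theta_P$ is totally positive and is a local square at each prime dividing $N$. If moreover $M(x)$ is squarefree, Hilbert reciprocity for the symbol $(d_P,u-v\theta_P)$ gives $\Phi(x)=\lambda(M(x))$. In the proof of Lemma \ref{choose} with $F=AM$, each sign of $\lambda(M(x))$ occupies half of the sifted set. Both halves survive the removal of $Z_z$.
\end{rem}

\end{document}
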